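\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}\newcommand{\A}{\mathbb A}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}\newcommand{\cN}{\mathcal N}
\newcommand{\NE}{\overline{\operatorname{NE}}_1}
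\newcommand{\NA}{\overline{\operatorname{NA}}_1}
\newcommand{\NM}{\overline{\operatorname{NM}}_1}
\newcommand{\Sing}{\operatorname{Sing}}\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\sm}{\mathrm{sm}}

\title{\bfseries Batyrev's Cone Theorem\\ for K\"ahler Varieties and Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
We prove the cone theorem for nef curves for log canonical foliations of any rank on compact K\"ahler varieties of any dimension. In particular it holds for all log canonical K\"ahler pairs. No closure is needed, and each negative extremal ray is generated by a covering family of affine lines tangent to the foliation. Near any boundary class of the form $K_\cF+\Delta+\beta$ with $\beta$ K\"ahler, finitely many of these curves cut out the pseudoeffective cone. We obtain Batyrev's conjecture for klt K\"ahler pairs, and rationality and the ascending chain condition for pseudoeffective thresholds of foliations of bounded rank.
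\end{abstract}
\medskip\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 14E30; Secondary 32J27, 32M25, 14J45.
\par\noindent\textbf{Keywords.}
Nef-curve cone; K\"ahler varieties; foliations; affine lines.

\section{Introduction}

Batyrev's conjecture \cite{Bat} predicts that the part of the pseudoeffective cone seen by the minimal model program is cut out by covering families of rational curves. The statement makes sense for transcendental $(1,1)$-classes and for the canonical class of a foliation. Its known proofs use projectivity and a minimal model program on the variety.

Let $X$ be a normal compact K\"ahler variety, $\cF\subset T_X$ a foliation, and $\Delta$ an effective real divisor with $L=K_\cF+\Delta$ being $\R$-Cartier. On a resolution $\pi:W\to X$ write $K_{\cF_W}+\Delta_W=\pi^*L$. The triple $(X,\cF,\Delta)$ is \emph{log canonical} (lc) if on every $W$ the coefficients of $\Delta_W$ are at most $1$, and at most $0$ along $\cF_W$-invariant primes. For $\cF=T_X$ these are the usual lc pairs. Denote by $\NA(X)$ and $\NM(X)$ the duals of the K\"ahler cone and of the pseudoeffective cone $\cE$. We allow them to be formed in the space of all $(1,1)$-classes, or in any subspace containing $L$ and a K\"ahler class. For the N\'eron--Severi space of a projective variety they are the cones of effective and of nef curves.

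\begin{question}\label{que}
For an lc triple $(X,\cF,\Delta)$, is the cone $\NA(X)_{L\ge0}+\NM(X)$ generated by its first summand and by movable rational curves tangent to $\cF$? Can these curves be chosen to meet $\lfloor\Delta\rfloor$ and the singularities at most once?
\end{question}

For projective pairs, Araujo \cite{Ara} and Lehmann \cite{Leh} proved versions with a closure and with movable generators. Das \cite{Das} removed the closure for klt pairs. Wu \cite{Wu} recently obtained the exact formula with rational generators for dlt pairs, which answers a question of Cascini \cite{Cas}. Wu's proof uses Xu's free curves on klt Fano varieties \cite{Xu}. The second half of Question~\ref{que} asks for a ray-by-ray form of the log uniruledness conjecture of Keel and McKernan \cite{KM}. The logarithmic bend-and-break of Chen and Tseng \cite{CT} produces affine lines, but does not prescribe their classes.

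On K\"ahler manifolds, Ou \cite{Ou} and Cao--P\u aun \cite{CP} extended the algebraicity criteria of Campana--P\u aun \cite{CamP}. Their results produce rational curves when a canonical class is not pseudoeffective. For the K\"ahler minimal model program see \cite{HP,HX}, and for the program for algebraically integrable foliations see \cite{ACSS,CHLX}. We use neither program, and we do not assume algebraic integrability.

An \emph{affine line} of $(X,\cF,\Delta)$ is a nonconstant map $g:\PP^1\to X$, tangent to $\cF$, such that
\[
g(\A^1)\subset X_\sm\setminus(\Sing\cF\cup\lfloor\Delta\rfloor).
\]
It is \emph{movable} if it lies in a connected family of affine lines sweeping out an open set. One exceptional point has to be allowed, as a pencil of lines in $\PP^2$ shows.

\begin{theorem}[Cone theorem for nef curves]\label{thm:main}
Let $(X,\cF,\Delta)$ be an lc triple on a normal compact K\"ahler variety, and put $L=K_\cF+\Delta$.
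\begin{enumerate}
\item The cone $\NA(X)_{L\ge0}+\NM(X)$ has at most countably many $L$-negative extremal rays. Each is generated by a movable affine line $C_i$, and
\[
\NA(X)_{L\ge0}+\NM(X)=\NA(X)_{L\ge0}+\sum_i\R_{\ge0}[C_i],
\]
with finite sums on the right.
\item If $\beta$ is K\"ahler and $L+\beta\in\partial\cE$, then near $L+\beta$ the cone $\cE$ is defined by finitely many of the inequalities $D\cdot C_i\ge0$.
\item Suppose $\cF=T_X$. If $(X,\Delta)$ is dlt, the $C_i$ can be chosen free in $X_\sm$. If it is klt and $\beta$ is K\"ahler, only finitely many of the rays satisfy $(L+\beta)\cdot C_i<0$.
\end{enumerate}
\end{theorem}

This answers Question~\ref{que}, and parts (1) and (3) are Batyrev's conjecture for klt K\"ahler pairs. The assertion about affine lines strengthens \cite{Wu} already for projective log smooth pairs. The finiteness in (3) fails for plt threefolds, by Example~\ref{ex}. We do not construct a $K_\cF$-minimal model program. The theorem nevertheless gives the expected control of the pseudoeffective threshold $\tau(\beta)=\inf\{t\ge0:L+t\beta\in\cE\}$.

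\begin{corollary}\label{cor:main}
Let $(X,\cF,\Delta)$ be as above, with $L$ not pseudoeffective.
\begin{enumerate}
\item For every K\"ahler class $\beta$ one has $\tau(\beta)=\max_i\,(-L\cdot C_i)/(\beta\cdot C_i)$. In particular $\tau(H)\in\Q$ if $\Delta$ is rational and $H$ is an ample Cartier divisor.
\item Fix $r$ and a set $I\subset[0,1]$ satisfying the descending chain condition. The numbers $\tau(H)$, for $H$ ample Cartier, $\operatorname{rank}\cF\le r$ and coefficients of $\Delta$ in $I$, satisfy the ascending chain condition. No bound on $\dim X$ is required.
\end{enumerate}
\end{corollary}

Section~\ref{sec:proj} treats projective log smooth pairs. Starting from Wu's rational generator, we either pass to a fibre of smaller dimension or contract to a log Fano pair of Picard number one. There we construct an affine line on a cone. Section~\ref{sec:kahler} shows that pseudoeffectivity of $L+\beta$ is decided on one rationally connected subvariety tangent to $\cF$, and lifts every negative extremal ray to it.

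\section{Affine lines and the projective nef-curve cone}\label{sec:proj}

\subsection{Cones and free affine lines}\label{sec:conv}

We identify two classes in $H^{1,1}_{\rm BC}(X)$ if their pullbacks to a resolution agree. Let $N^1(X)$ be any subspace of the resulting space that contains $L$ and a K\"ahler class, and let $N_1(X)$ be its dual. The K\"ahler classes form an open convex cone $\cK\subset N^1(X)$. The closed cone $\cE$ consists of the classes with pseudoeffective pullback. For the auxiliary projective manifolds below, $N^1$ is always the N\'eron--Severi space, and we write $\NE$ for $\NA$. Put
\[
\cC_L(X)=\NA(X)_{L\ge0}+\NM(X).
\]
A K\"ahler class cuts out a compact slice of $\NA(X)$. Hence the sum of two closed subcones of $\NA(X)$ is closed, and each of its elements is a finite sum of extremal ones. So the formula in Theorem~\ref{thm:main}(1) follows from the assertion about rays. The open convex cone $\cK+\R_{\ge0}L$ has dual $\NA(X)_{L\ge0}$, and therefore
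\begin{equation}\label{eq:dual}
D>0\text{ on }\NA(X)_{L\ge0}\setminus\{0\}\quad\Longrightarrow\quad D\in\cK+\R_{\ge0}L .
\end{equation}

Every class $\gamma\in H^2(X,\R)$ is a real combination of Chern classes of smooth line bundles, so it is represented by a smooth form on $X$. For a K\"ahler class $\beta$ there is thus a constant $c_\gamma$ with
\begin{equation}\label{eq:bound}
|\gamma\cdot C|\le c_\gamma\,\beta\cdot C\qquad\text{for all curves }C\subset X .
\end{equation}

\paragraph{Projective inputs.}
A \emph{log smooth pair} $(Y,B)$ is a projective manifold with a simple normal crossings (snc) real divisor whose coefficients lie in $[0,1]$. We use three results.
\begin{itemize}
\item[(W)] For such a pair, every negative extremal ray of $\cC_{K_Y+B}(Y)$ is generated by a free rational curve \cite[Theorem~1.2]{Wu}.
\item[(D)] If moreover $\lfloor B\rfloor=0$, these rays are generated by curves of uniformly bounded $-(K_Y+B)$-degree \cite[Theorem~1.9, Proposition~7.1]{Das}; see \cite[\S2.2]{Wu}.
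\item[(X)] The smooth locus of a klt Fano variety contains a free rational curve \cite[Theorem~1.1]{Xu}.
\end{itemize}

\paragraph{Free affine lines.}
Let $S$ be a reduced snc divisor on a manifold $Y$. A \emph{free affine line} of $(Y,S)$ is a nonconstant map $g:\PP^1\to Y$ with $g^{-1}(S)\subset\{\infty\}$ and $g^*T_Y(-\log S)$ globally generated. A generically generated bundle on $\PP^1$ is globally generated, so $g$ is also free in the ordinary sense. We recall the basic properties (cf.\ \cite[\S5]{KM}).
\begin{itemize}
\item[(a)] As $H^1(g^*T_Y(-\log S))=0$, the deformations of $g$ with the same contact orders at $\infty$ form a smooth space with tangent space $H^0(g^*T_Y(-\log S))$. Evaluation at a point of $\A^1$ is a submersion to $Y$, and evaluation at $\infty$ is a submersion to the stratum through $g(\infty)$. A general deformation therefore avoids any given closed subset of codimension at least two that does not contain this stratum.
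\item[(b)] Conversely, consider a family of nonconstant maps meeting $S$ only at $\infty$, with fixed contact orders. Its tangent vectors are logarithmic. So a member at which evaluation at $0$ is submersive is a free affine line.
\item[(c)] Let $h:Y\to Y'$ be dominant, with $h^{-1}(S')\subset S$ for an snc divisor $S'$. By (a) and (b), a general deformation of $g$ maps to a free affine line of $(Y',S')$ unless it is contracted. If $(Y,S)$ is log smooth over a base along a fibre $G$, then a free affine line of $(G,S|_G)$ is one of $(Y,S)$, because the normal bundle of $G$ is trivial.
\end{itemize}

\paragraph{Passing to a fibre.}
The next lemma isolates the descent computation of \cite[\S3.3]{Wu}. We need it in both the projective and the K\"ahler step.

\begin{lemma}\label{lem:descent}
Let $\pi:W\to X$ be a K\"ahler resolution and $G$ a smooth fibre of a fibration on $W$. Assume that $G$ is projective and that restriction maps $N^1(X)$ to $N^1(G)$, with transpose $\iota$. Let $(G,B_G)$ be log smooth, with
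\[
T:=K_G+B_G\equiv\pi^*L|_G+E_G,\qquad E_G\ge0 .
\]
Suppose a generator $\alpha$ of an $L$-negative extremal ray $R$ of $\cC_L(X)$ can be written as
\[
\alpha=b+\iota(u),\qquad b\in\NA(X)_{L\ge0},\quad u\in\NM(G),\quad E_G\cdot u=0 .
\]
Then $R=\iota(R_G)$ for a $T$-negative extremal ray $R_G$ of $\cC_T(G)$ with $E_G\cdot R_G=0$.
\end{lemma}
\begin{proof}
Write $u=b_G+\sum u_i$, where $b_G\in\NE(G)_{T\ge0}$ and the $u_i$ generate negative extremal rays. By (W), each $u_i$ is a multiple of the class of a free curve of $G$. This curve is free in $W$, so $\iota(u_i)$ is a nonzero element of $\NM(X)$. Since $E_G\cdot u=0$,
\[
L\cdot\iota(b_G)=T\cdot b_G+\sum E_G\cdot u_i ,
\]
and every term on the right is nonnegative. Hence $\alpha=b+\iota(b_G)+\sum\iota(u_i)$ is a decomposition in $\cC_L(X)$, and all its summands lie on $R$. The first two have nonnegative $L$-degree, so they vanish. The sum over $i$ is then nonempty, and the displayed formula gives $E_G\cdot u_i=0$.
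\end{proof}

\subsection{Affine lines on log Fano pairs}

We obtain an affine line by deforming a free curve off the deepest stratum of the boundary. That stratum carries a different, which we remove by passing to a cone. A related reduction from orbifolds to singular Fano varieties appears in \cite{LT}.

\begin{lemma}\label{lem:fano}
Let $(Y,S)$ be a projective $\Q$-factorial dlt pair with $S$ reduced, $\rho(Y)=1$ and $-(K_Y+S)$ ample. Let $Y^\circ$ be an open subset of the snc locus that meets every lc centre and whose complement has codimension at least two. Then $(Y^\circ,S|_{Y^\circ})$ has a free affine line.
\end{lemma}
\begin{proof}
The variety $Y$ is klt Fano. If $S=0$, use (X) and (a). Let $S=S_1+\dots+S_k$ with $k\ge1$.

\emph{Step 1: the cone.} The $S_j$ generate a subgroup of rank one in $\operatorname{Cl}(Y)$. So there are an ample Weil divisor $H$ and integers $d_j>0$ with $S_j-d_jH$ torsion. Take a finite quasi-\'etale cover $q:Y'\to Y$ trivializing these torsion classes, and put
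\[
\widehat Y=\operatorname{Spec}\bigoplus_{m\ge0}H^0(Y',mq^*H),
\]
with vertex $o$. The divisor $D_j$ over $S_j$ is cut out by a homogeneous function of degree $d_j$. The projection $\widehat Y\setminus\{o\}\to Y$ is equidimensional, and smooth over $Y_\sm$.

For divisible $m$, the ordinary cone over $(Y,S)$ with respect to $mH$ is dlt, and its vertex is not an lc centre, since $-(K_Y+S)$ is ample \cite[Lemma~3.1 and its proof]{Kol13}. The pair $(\widehat Y,\sum D_j)$ is a quasi-\'etale cover of this cone and has the same two properties. Likewise $(\widehat Y,D_j)$ is plt. So the connected divisor $D_j$ is normal, hence prime.

By \cite[Theorem~4.16]{Kol13}, the intersection $\widehat Y_0=\bigcap D_j$ is a disjoint union of normal lc centres of codimension $k$. Being a cone, it is irreducible. It is the minimal lc centre, so $\dim\widehat Y_0\ge1$. The $D_j$ are Cartier. Successive adjunction shows that $\widehat Y_0$ is a reduced complete intersection in $\widehat Y$, and is klt with zero different. In particular $(\widehat Y,\sum D_j)$ is snc along $(\widehat Y_0)_\sm$.

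\emph{Step 2: a curve in the deepest stratum.} Let $\Gm$ act on $\A^2$ with weight one, and set
\[
Q=\bigl((\widehat Y_0\times\A^2)\setminus\{(o,0)\}\bigr)/\Gm,\qquad
U=\bigl(\widehat Y^{\rm snc}\times(\A^2\setminus\{0\})\bigr)/\Gm .
\]
The action on the klt cone $\widehat Y_0\times\A^2$ is free outside the codimension-two set $\widehat Y_0\times\{0\}$. Its quotient by $\mu_m$ is therefore klt, and for divisible $m$ this quotient is an ordinary cone over $Q$. Hence $Q$ is a klt Fano variety \cite[Lemma~3.1, Proposition~3.14]{Kol13}.

The variety $U$ is smooth. The $D_j$ induce an snc divisor $\sum D_j^U$ on it, and $Q^\circ=\bigcap D_j^U$ is $Q_\sm$ minus a set of codimension at least two. By (X) there is a free curve $g_0:\PP^1\to Q^\circ$. The bundle $\cO_U(D_j^U)$ restricts to $\cO_Q(d_j)$ on $Q^\circ$, so it has degree $e_j>0$ on $g_0$. Thus $g_0$ is free in $U$.

\emph{Step 3: deformation.} On a small neighbourhood $M$ of $g_0$ in $\operatorname{Hom}(\PP^1,U)$, identify the pullbacks of $\cO_U(D^U_j)$ with $\cO(e_j)$. Pulling back the equations of the $D^U_j$ defines
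\[
\Phi:M\longrightarrow\bigoplus_jH^0(\PP^1,\cO(e_j)),\qquad\Phi(g_0)=0 .
\]
This map is a submersion at $g_0$, since $H^1(g_0^*T_{Q^\circ})=0$. Let $\sigma_j$ be a section with divisor $e_j\cdot\infty$, and put $M'=\Phi^{-1}(\bigoplus\C\sigma_j)$. The space $T_{g_0}M'$ contains $H^0(g_0^*T_{Q^\circ})$ and surjects onto $\bigoplus\C\sigma_j$. So evaluation at $0$ is a submersion $M'\to U$ near $g_0$. By (b), a nearby $g\in M'$ for which all components of $\Phi(g)$ are nonzero is a free affine line of $(U,\sum D_j^U)$, with $g(\infty)\in Q^\circ$.

Let $U^\circ\subset U$ be the locus whose first coordinate differs from $o$ and lies over $Y^\circ$. Its complement has codimension at least two. The complement does not contain $Q^\circ$, because $\widehat Y_0\setminus\{o\}$ maps onto an lc centre of $(Y,S)$. By (a) we may assume $g(\PP^1)\subset U^\circ$. The projection of $g$ to $Y^\circ$ meets $S$ exactly at $\infty$, so it is nonconstant, and (c) applies.
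\end{proof}

\subsection{Affine representatives of extremal rays}

\begin{proposition}\label{prop:lines}
Let $(Y,B)$ be a log smooth pair and $T=K_Y+B$. Every $T$-negative extremal ray $R$ of $\cC_T(Y)$ is generated by a free affine line of $(Y,\lfloor B\rfloor)$.
\end{proposition}
\begin{proof}
We use induction on $n=\dim Y$. By (W) there is a free curve with class in $R$. Let $V$ be the irreducible family of its free deformations, and $h:Y\dashrightarrow Z$ the quotient by $V$ \cite[IV.4.13]{Kol96}. A general member of $V$ is contracted by $h$. Two general points of a general fibre are joined by a chain of members of $V$.

Suppose $\dim Z>0$. Take a log resolution $\mu:W\to Y$ on which $h$ is a morphism, and put $B_W=\mu_*^{-1}B+\Exc(\mu)$. Then $K_W+B_W=\mu^*T+E$ with $E\ge0$ exceptional. A general member of $V$ avoids $\mu(\Exc(\mu))$. It lifts to a movable curve of $E$-degree zero on a general fibre $G$. Lemma~\ref{lem:descent} and induction give a free affine line of $(G,\lfloor B_W\rfloor|_G)$ whose image generates $R$. We conclude by (c).

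Now let $Z$ be a point. Smoothing chains of free curves \cite[II.7.6]{Kol96} gives a very free curve $C$ with class in $R$.

\emph{Step 1: divisors orthogonal to $C$.} Let $D$ be pseudoeffective with $D\cdot C=0$. The deformations of $C$ through a general point $y$ dominate $Y$. So for a fixed ample $A$, every member of $|\lfloor mD\rfloor+A|$ has multiplicity at most $A\cdot C$ at $y$. Hence $h^0(\lfloor mD\rfloor+A)$ is bounded in $m$, and \cite[V.1.12]{Nak} gives
\begin{equation}\label{eq:rigid}
D\equiv N_\sigma(D).
\end{equation}

Fix an ample $H$. As in \cite[Lemma~3.1]{Wu}, we consider limits of prime divisors. Suppose that distinct primes $P_j$ satisfy $(P_j\cdot C)/(P_j\cdot H^{n-1})\to0$. A limit $D$ of the classes $P_j/(P_j\cdot H^{n-1})$ is nonzero and orthogonal to $C$. Lower semicontinuity of asymptotic vanishing orders \cite[III.1.7]{Nak} gives $N_\sigma(D)=0$, contrary to \eqref{eq:rigid}. So only finitely many primes $E_1,\dots,E_k$ are orthogonal to $C$, and all others satisfy $P\cdot C\ge c\,P\cdot H^{n-1}$ for a fixed $c>0$. It follows that for $v\in N_1(Y)$,
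\begin{equation}\label{eq:move}
E_i\cdot v\le0\text{ for all }i\quad\Longrightarrow\quad[C]-tv\in\NM(Y)\text{ for small }t>0 .
\end{equation}

Apply \eqref{eq:move} to $\pm v$, with $v$ in the common kernel of the $E_i$. Extremality shows that this kernel is the line $\R[C]$. Next apply it to $v\in\NE(Y)_{T\ge0}$. Extremality and $T\cdot C<0$ show that this cone meets $\{v:E_i\cdot v\le0\text{ for all }i\}$ only in $0$. Separating the two cones gives a nonnegative combination $E=\sum e_iE_i$ that is positive on $\NE(Y)_{T\ge0}\setminus\{0\}$. After a small perturbation all $e_i$ are positive. By \eqref{eq:dual}, $E\equiv tT+A$ with $A$ ample, and $t>0$ because $E\cdot C=0$. After rescaling, $E\equiv T+A$. The case $k=0$, $E=0$ is allowed.

\emph{Step 2: the Fano model.} The divisor $B+A$ is $\R$-linearly equivalent to a big klt boundary. By \cite{BCHM}, a $(T+A)$-MMP with scaling of $A$ ends with $\phi:Y\dashrightarrow Y'$ such that $\phi_*(T+A)$ is nef. Each step is $A$-positive, hence $T$-negative. So $(Y',B'=\phi_*B)$ is $\Q$-factorial dlt, and $\phi^{-1}$ is an isomorphism at the generic point of each lc centre.

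On a common resolution, with maps $p$ to $Y$ and $q$ to $Y'$, put $P=p_*q^*\phi_*E$. Then $P$ is the pushforward of a nef divisor, so $N_\sigma(P)=0$. Also $E-P\ge0$, so $P\cdot C=0$. By \eqref{eq:rigid} we get $P\equiv0$, and therefore $\phi_*E=0$. Thus $\phi$ contracts all the $E_i$. They span a hyperplane in $N^1(Y)$, so $\rho(Y')=1$ and $-(K_{Y'}+B')\equiv\phi_*A$ is ample.

Apply Lemma~\ref{lem:fano} to $(Y',\lfloor B'\rfloor)$ and the open set where $\phi^{-1}$ is an isomorphism. We obtain a free affine line of $(Y,\lfloor B\rfloor)$ disjoint from every $E_i$. Its class lies in their common kernel, so it generates $R$.
\end{proof}

\subsection{Local polyhedrality for nef twists}

The fibre constructed in Section~\ref{sec:kahler} has an lc boundary, and K\"ahler classes of $X$ are only nef and big on it. We therefore use the ACC theorems of Birkar and Zhang in place of finiteness of models. For closely related results on thresholds, see Han and Li \cite{HL}.

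\begin{lemma}\label{lem:poly}
Let $(Y,B)$ be a log smooth pair and $M_1,\dots,M_k$ nef Cartier divisors. Put $M_t=\sum t_iM_i$ and
\[
P=\{t\in\R^k_{>0}:K_Y+B+M_t\text{ is pseudoeffective}\}.
\]
Then $P$ is locally a polytope in $\R^k_{>0}$. For $k=1$, the positive numbers $\inf P$ satisfy the ascending chain condition when $\dim Y$ is bounded and the coefficients of $B$ lie in a fixed DCC set.
\end{lemma}
\begin{proof}
For $t\notin P$, a $(K_Y+B+M_t)$-MMP with scaling ends in a Mori fibre space $Y_t$ \cite[Lemma~4.4]{BZ}. Let $\ell_t(s)$ be the degree of the pushforward of $K_Y+B+M_s$ on a movable curve in a general fibre. This affine function is nondecreasing in each coordinate, is nonnegative on $P$, and satisfies $\ell_t(t)<0$.

Fix $a\in P$ and let $t^j\to a$ with $t^j\notin P$. Write $\ell_j=\ell_{t^j}$ and $\lambda_j=\min_it^j_i/a_i$. Then $\ell_j(\lambda_ja)<0$, so $\lambda_j<1$, and $\lambda_j\to1$. On the $\Q$-factorial variety $Y_{t^j}$, lowering the nef coefficients preserves generalized log canonicity. So the pair with nef part $\lambda_jM_a$ is generalized lc. By the ACC for generalized lc thresholds \cite[Theorem~1.5]{BZ}, so is the pair with nef part $M_a$ for large $j$.

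Suppose $\ell_j(a)>0$ for infinitely many $j$. Then $\ell_j(\mu_ja)=0$ for some $\mu_j\in(\lambda_j,1)$, and we may assume that $\mu_j$ is strictly increasing. The general fibres are generalized lc pairs with numerically trivial adjoint class. Their nef coefficients $\mu_ja_i$ lie in a DCC set, and some $M_i$ has positive degree on each fibre. This contradicts the global ACC \cite[Theorem~1.6]{BZ}, by which the coefficients of numerically nontrivial nef parts lie in a finite set.

Thus $\ell_t(a)=0$ for every $t\notin P$ near $a$, and the open ray from $a$ through such a $t$ misses $P$. In other words, near $a$ the convex set $P$ agrees with a cone with vertex $a$. The intersection of $P$ with a compact cube in $\R^k_{>0}$ has this property at each of its points. Its extreme points therefore cannot accumulate, so it is a polytope (cf.\ \cite{Klee}).

Finally let $k=1$ and $a=\inf P>0$, and take $t^j\uparrow a$. We have shown that $a$ is the coefficient of a numerically nontrivial nef part on a generalized lc pair with trivial adjoint class. This pair has dimension at most $\dim Y$, and its boundary coefficients are among those of $B$. The global ACC excludes a strictly increasing sequence of such numbers.
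\end{proof}

\section{Proof of the K\"ahler cone formula}\label{sec:kahler}

Fix $(X,\cF,\Delta)$ and $N^1(X)$ as in Theorem~\ref{thm:main}. We construct a log smooth pair $(G,B_G)$ to which Lemma~\ref{lem:descent} applies for all negative rays at once.

\subsection{The rational quotient of the foliation}

We use the following theorem \cite[Theorem~1.4]{Ou}, \cite[Corollary~1.5]{CP}. Suppose a foliation on a compact K\"ahler manifold has positive minimal slope for some class in the dual of the pseudoeffective cone. Then it is induced by a meromorphic fibration with rationally connected general fibres.

\begin{lemma}\label{lem:quot}
There are a K\"ahler log resolution $\pi:W\to X$ of $(X,\Delta)$ and a fibration $f:W\to Z$ onto a compact K\"ahler manifold with the following properties.
\begin{enumerate}
\item The general fibre of $f$ is rationally connected, possibly a point.
\item A prime divisor whose image in $Z$ has codimension at least two is $\pi$-exceptional.
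\item $\cF_W$ is the pullback of a foliation $\cH$ on $Z$, possibly zero, with $K_\cH$ pseudoeffective.
\item $H^{1,1}(W,\R)=\operatorname{NS}(W)_\R+f^*H^{1,1}(Z,\R)$. In particular $f$ is projective.
\end{enumerate}
\end{lemma}
\begin{proof}
Among the meromorphic fibrations of $X$ with rationally connected general fibres tangent to $\cF$, choose one with the largest fibre dimension $d$. Its base is bimeromorphic to a K\"ahler manifold. Flattening and resolution give (1) and (2).

Since $\cF_W$ is involutive and contains the vertical vector fields, its image in $f^*T_Z$ is constant along general fibres. It descends to a foliation $\cH$. If $K_\cH$ is not pseudoeffective, it is negative on some class dual to the pseudoeffective cone. The maximal destabilizing subsheaf of $\cH$ for this class is semistable of positive slope, and hence is a foliation \cite[\S6]{CP}. The theorem above gives a fibration of $Z$ tangent to $\cH$ with positive-dimensional rationally connected fibres. The general fibres of the composite fibration have no holomorphic $2$-forms. They are therefore projective, and rationally connected by \cite{GHS}. This contradicts the choice of $d$.

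For (4) we follow Claudon and H\"oring \cite{CH}. By (1), every holomorphic $2$-form on $W$ comes from $Z$. Let $\gamma\in H^2(W,\Q)$ have $(2,0)$-part $f^*\sigma$, and suppose that the degree $c$ of $\gamma^d$ on a fibre is nonzero. By the projection formula, $f_*(\gamma^{d+1})$ has $(2,0)$-part $(d+1)c\,\sigma$. Hence
\[
\gamma-\frac{f^*f_*(\gamma^{d+1})}{(d+1)c}
\]
is rational of type $(1,1)$. Such classes $\gamma$ span $H^2(W,\Q)$, so $H^2(W,\R)=\operatorname{NS}(W)_\R+f^*H^2(Z,\R)$. Now take $(1,1)$-parts. Writing a K\"ahler class in this form and perturbing its first summand gives an $f$-ample line bundle.
\end{proof}

\paragraph{The boundary.}
Let $B$ be the $f$-horizontal part of $\pi_*^{-1}\Delta+(1-\epsilon)\Exc(\pi)$. We take $\epsilon=0$, except in the proof of finiteness for klt pairs, where $\epsilon$ is small and positive. Horizontal primes are not $\cF_W$-invariant. Log canonicity shows that $B$ has coefficients in $[0,1]$ and that
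\[
E=B-\Delta_W^{\rm hor}
\]
is effective and $\pi$-exceptional.

\paragraph{The fibre.}
Let $Z^\circ\subset Z$ be a dense Zariski open set on which $\cH$ is regular and over which $(W,\pi_*^{-1}\Delta+\Exc(\pi))$ is log smooth. Fix a finitely generated group $\Lambda$ of line bundles on $W$ that spans $\operatorname{NS}(W)_\Q$ and contains $K_W$ and the components of $B$. Choose $z\in Z^\circ$ so that $G=f^{-1}(z)$ satisfies two conditions:
\begin{enumerate}
\item[(i)] for each $M\in\Lambda$, the number $h^0(G,M|_G)$ is minimal among the fibres over $Z^\circ$;
\item[(ii)] for each $D\in\cE$, the class $\pi^*D|_G$ is pseudoeffective.
\end{enumerate}
Condition (i) excludes countably many proper analytic subsets. It suffices to check (ii) on a countable dense subset of $\cE$, and a closed positive $(1,1)$-current restricts to almost every fibre. So almost every $z$ will do.

As $G$ is rationally connected, $H^2(G,\R)=N^1(G)$. The map $\iota:N_1(G)\to N_1(X)$ is therefore defined. Since $K_{\cF_W}|_G\simeq K_G$, the log smooth pair $(G,B_G=B|_G)$ satisfies
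\begin{equation}\label{eq:adj}
K_G+B_G\equiv(\pi^*L+E)|_G .
\end{equation}

\subsection{Lifting the rays to the rationally connected fibre}

The following proposition is a variant, twisted by a K\"ahler class, of the positivity theorems in \cite[Proposition~4.1]{Dru} and \cite[Theorem~1.2]{CP}. The proof uses the Bergman kernel method of the latter.

\begin{proposition}\label{prop:test}
For $\beta\in\cK$, the class $L+\beta$ is pseudoeffective if and only if $K_G+B_G+\pi^*\beta|_G$ is. If $G$ is a point, $L+\beta$ is always pseudoeffective.
\end{proposition}
\begin{proof}
One direction follows from (ii) and \eqref{eq:adj}. For the other, let $\cG$ be the foliation defined by $f$. We first show that
\begin{equation}\label{eq:rel}
K_\cG+B+\pi^*\beta\quad\text{is pseudoeffective.}
\end{equation}
This is trivial if $G$ is a point. Otherwise, add a small K\"ahler class of $W$ to $\pi^*\beta$ and use Lemma~\ref{lem:quot}(4). After a further perturbation we find a K\"ahler class $A+f^*\theta$ arbitrarily close to $\pi^*\beta$, with $A\in\Lambda_\Q$ and $\theta\in H^{1,1}(Z,\R)$. We also find a rational boundary $B'$ arbitrarily close to $B$, with the same support and $\lfloor B'\rfloor=0$, such that $K_G+(B'+A)|_G$ is big. By (i), $f_*\cO_W(m(K_{W/Z}+B'+A))\ne0$ for some divisible $m$.

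Represent $\theta$ by a smooth form. Choose a smooth weight $\varphi_A$ on $A$ with $dd^c\varphi_A+f^*\theta>0$, and let $\varphi_{B'}$ be the singular weight defined by $B'$. For $x$ in a general fibre $W_w$ put
\[
e^{\psi(x)}=\sup\Bigl\{|s(x)|^{2/m}:\ s\in H^0\bigl(W_w,m(K_{W_w}+B'+A)\bigr),\ \int_{W_w}|s|^{2/m}e^{-\varphi_A-\varphi_{B'}}\le1\Bigr\}.
\]
Over a ball in $Z$ write $\theta=dd^c\chi$. Replacing $\varphi_A$ by the plurisubharmonic weight $\varphi_A+\chi\circ f$ changes $\psi$ to $\psi+\chi\circ f$. The latter is the relative $m$-Bergman weight of a projective morphism, with a semipositive twist that is klt on general fibres. It is plurisubharmonic and not identically $-\infty$ by \cite{BP}, \cite[Theorem~4.2.2]{PT}. Thus $dd^c\psi+f^*\theta\ge0$ over a dense Zariski open set $Z^1\subset Z^\circ$. There $K_{W/Z}=K_\cG$.

Near any regular point of $\cG$ choose a flow box, and use it to trivialize $K_\cG$. For $x$ over $Z^1$, the plaque through $x$ lies in the fibre through $x$. The plaques have a fixed size, and $\varphi_A+\varphi_{B'}$ is bounded above. The mean value inequality for $|s|^{2/m}$ on the plaque therefore bounds $\psi$ from above on a smaller box. So $\psi$ extends as an $f^*\theta$-plurisubharmonic weight on $K_\cG+B'+A$ over $W\setminus\Sing\cG$. It then extends over $\Sing\cG$, which has codimension at least two. Hence $K_\cG+B'+A+f^*\theta$ is pseudoeffective, and \eqref{eq:rel} follows in the limit.

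Outside $f^{-1}(\Sing\cH)$, the differential of $f$ gives a generically bijective map $\cF_W/\cG\to f^*\cH$. Thus $K_{\cF_W}=K_\cG+f^*K_\cH+\Gamma$ for a divisor $\Gamma$, whose negative part is $\pi$-exceptional by Lemma~\ref{lem:quot}(2). Consequently
\[
\pi^*(L+\beta)=(K_\cG+B+\pi^*\beta)+f^*K_\cH+(\Gamma+\Delta_W^{\rm vert}-E).
\]
The first two terms are pseudoeffective, and the negative part of the third is $\pi$-exceptional. So $\pi^*(L+\beta)+N$ is pseudoeffective for some exceptional $N\ge0$.

Let $\eta$ be a smooth representative of $L+\beta$ with local potentials. Write a positive current in this class as $\pi^*\eta+[N]+dd^c\varphi$. Then $\varphi$ is $\eta$-plurisubharmonic on $X$ outside a set of codimension at least two. It extends across that set because $X$ is normal. Hence $L+\beta\in\cE$.
\end{proof}

\begin{proposition}\label{prop:lift}
Put $\cN=\{u\in\NM(G):E|_G\cdot u=0\}$. Then
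\[
\cC_L(X)\subset\NA(X)_{L\ge0}+\iota(\cN).
\]
\end{proposition}
\begin{proof}
Fix $\omega\in\cK$. The class $\pi^*\omega|_G$ is nef and big, so it is positive on $\NM(G)\setminus\{0\}$. Hence $\iota(\cN)$ is closed, and the right side is a closed subcone of $\NA(X)$. By duality it suffices to show that a class $D$ positive on its nonzero elements lies in $\cE$.

By \eqref{eq:dual}, either $D$ is K\"ahler, or after rescaling $D=L+\beta$ with $\beta\in\cK$. Suppose $D\notin\cE$. Then $\dim G>0$ by Proposition~\ref{prop:test}. Let $s>0$ be minimal with $D+s\omega\in\cE$. By the same proposition and \eqref{eq:adj}, the class
\[
\pi^*(D+s\omega)|_G+E|_G
\]
is pseudoeffective, and it is not big, since otherwise $s$ could be lowered. So it vanishes on some nonzero $u\in\NM(G)$. Both summands are pseudoeffective, the first by (ii), so both vanish on $u$. Then $u\in\cN$ and $D\cdot\iota(u)=-s\,\omega\cdot\iota(u)<0$, a contradiction.
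\end{proof}

\subsection{Descent and finiteness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ is a point, then $L\in\cE$ by Proposition~\ref{prop:test}. There are then no negative rays, and $L+\cK$ lies in the interior of $\cE$. So assume $\dim G>0$.

(1) Let $R$ be an $L$-negative extremal ray. By Proposition~\ref{prop:lift} and Lemma~\ref{lem:descent}, $R=\iota(R_G)$ for a negative extremal ray $R_G$ of $\cC_{K_G+B_G}(G)$ with $E\cdot R_G=0$. Proposition~\ref{prop:lines} gives a free affine line $g$ of $(G,\lfloor B_G\rfloor)$ generating $R_G$. By (c), it is a free affine line of $(W,\lfloor B\rfloor)$.

Its small deformations as in (a) sweep out an open subset of $W$. They have degree zero against the pullback of a K\"ahler class of $Z$, so they lie in fibres over $Z^\circ$. There $\cF_W$ is regular and contains the tangent spaces of the fibres. Over $Z^\circ$ the divisor $\lfloor B\rfloor$ contains $\Exc(\pi)$ and the strict transform of $\lfloor\Delta\rfloor$. Hence $\pi\circ g$ is a movable affine line generating $R$. There are only countably many such rays because $H_2(W,\mathbb Z)$ is countable. The formula follows as noted in Section~\ref{sec:conv}.

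(2) Let $V\subset N^1(G)$ be the image of $H^2(X,\R)$. It is a rational subspace containing the image of $N^1(X)$. By \eqref{eq:bound}, every class of $V$ near $\pi^*\beta|_G$ is nef. So $V$ has a basis of nef Cartier divisors in which $\pi^*\beta|_G$ has positive coordinates. Proposition~\ref{prop:test} and Lemma~\ref{lem:poly} show that $\cE$ is polyhedral near $L+\beta$.

The dual of $\cC_L(X)$ is $\cE\cap\overline{\cK+\R_{\ge0}L}$, and it agrees with $\cE$ near $L+\beta$. The inner normal $\alpha$ of each facet through $L+\beta$ therefore generates an extremal ray of $\cC_L(X)$. As $L\cdot\alpha=-\beta\cdot\alpha<0$, this ray is generated by one of the $C_i$.

(3) Let $\cF=T_X$ and let $(X,\Delta)$ be dlt. Take a K\"ahler log resolution $W_0$ on which every exceptional prime has positive log discrepancy. Here $f$ is the maximal rationally connected fibration, which is almost holomorphic on $W_0$ \cite{Cam}. We may thus choose $W$ to agree with $W_0$ over $Z^\circ$. Every horizontal exceptional prime then occurs in $E$. Since the curve $g$ in (1) has $E$-degree zero, it misses $\Exc(\pi)$, so it is free in $X_\sm$.

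If the pair is klt, take $\epsilon>0$ small in the definition of $B$, so that $\lfloor B_G\rfloor=0$. Again every negative ray is $\iota(R_G)$ with $E\cdot R_G=0$. By (D) and \eqref{eq:adj}, it is generated by a curve $C$ with $-L\cdot C\le c$, where $c$ is independent of the ray. If $(L+\beta)\cdot C<0$, then $\beta\cdot C<c$. By \eqref{eq:bound}, such curves have only finitely many homology classes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We have $\tau(\beta)>0$ and $L+\tau(\beta)\beta\in\partial\cE$. This class is nonnegative on all the $C_i$, and by Theorem~\ref{thm:main}(2) it vanishes on one of them. This proves (1). By Proposition~\ref{prop:test}, $\tau(H)$ is the pseudoeffective threshold of the nef Cartier divisor $\pi^*H|_G$ for the pair $(G,B_G)$. Here $\dim G\le r$, and $B_G$ has coefficients in $I\cup\{1\}$. So (2) follows from Lemma~\ref{lem:poly}.
\end{proof}

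\begin{example}\label{ex}
For a plt pair the rays can accumulate inside the open half-space $L<0$. Let $Y$ be the blow-up of $\PP^2$ in nine very general points. It has infinitely many conic bundle classes $F_j$, with $F_j^2=0$ and $K_Y\cdot F_j=-2$. The divisor $-K_Y$ is nef and has degree zero only on the anticanonical curve, so each $F_j-K_Y$ is ample.

Fix an ample $A$ on $Y$. Let $p:X=\PP(\cO\oplus\cO(A))\to Y$, with disjoint sections $Y^\pm$ of normal bundles $\pm A$. Put $\Delta=Y^-$, so that $L=K_X+\Delta=p^*K_Y-Y^+$. The pseudoeffective cone of $X$ is generated by $Y^-$ and pullbacks from $Y$. Dually, $\NM(X)$ is the direct sum of the ray of the ruling and the nef cone of $Y^+$. By the Hodge index theorem, the copy $C_j\subset Y^+$ of $F_j$ is extremal in $\NM(X)$.

The class $p^*F_j=L+\bigl(Y^++p^*(F_j-K_Y)\bigr)$ is nef and is the sum of $L$ and an ample class. It is thus positive on $\NE(X)_{L\ge0}\setminus\{0\}$, while it vanishes on $C_j$. Hence $C_j$ is extremal in $\cC_L(X)$. For the ample class $\beta=\frac12(Y^++p^*A)$ we find $(L+\beta)\cdot C_j=-2$ for every $j$.
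\end{example}

\end{document}
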